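\documentclass[a4paper,11pt,notitlepage]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tr}{\mathop{\mathrm{Tr}}}
\newcommand{\diag}{\mathop{\mathrm{diag}}}
\newcommand{\const}{\hbox{const.}\,}

\title{The bosonic Colour-Flavour Transformation, truncations of random unitary matrices and the unitary trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the bosonic colour-flavour transformation for $U(N)$ with any number $m\le N$ of flavours, including the explicit formula of Fyodorov and Khoruzhenko for $N<2m<2N$. The transformation follows from two substitutions in a Haar integral and the identity theorem for analytic functions. Its integration measure is the distribution of a corner of a random unitary matrix, which we compute by a classical Gaussian argument. No characters, coherent states or series expansions are used.

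\vspace{3ex}

Short title: The Colour-Flavour Transformation and the unitary trick
\end{abstract}

\section{Introduction}
\label{section1}

Let $X$ and $Y$ be complex $N\times m$ matrices, with rows labelled by colour and columns by flavour. We write $M^*$ for the Hermitian conjugate of $M$, $I_m$ for the $m\times m$ identity matrix, $d\mu_H$ for the Haar probability measure on a unitary group, and $(dM)$ for the Lebesgue measure on the vector space over which $M$ ranges. For $N\ge 2m$, define a probability measure on the ball $Q^*Q<I_m$ in $\C^{m\times m}$ by
\begin{equation}\label{mub}
d\mu^B_{N,m}(Q)=\const \det(I_m-Q^*Q)^{N-2m}\,(dQ).
\end{equation}
The bosonic Colour-Flavour Transformation (bCFT) is the identity
\begin{equation}\label{bcft}
\int_{U(N)} e^{\tr(Y^*UX+X^*U^*Y)}\,d\mu_H(U)
=\int e^{\tr(X^*XQ+Q^*Y^*Y)}\,d\mu^B_{N,m}(Q),\qquad N\ge 2m.
\end{equation}

It is due to Zirnbauer \cite{Z1,Z2}, whose proof rests on generalized coherent states and, ultimately, on Howe duality; see \cite{Z3} for a later account. An alternative derivation of a supersymmetric version, based on the invariance of the flavour measure under fractional linear maps, is given in \cite{AGHM}. When $2m>N$ the density in (\ref{mub}) is not integrable. Wei and Wettig \cite{WW} used character expansions to find a transformation of a different form for $m\le N$. Fyodorov and Khoruzhenko \cite{FK} then proved that (\ref{bcft}) itself extends to all $m\le N$ if $\mu^B_{N,m}$ is replaced by the distribution of a truncated random unitary matrix, and they made the resulting formula explicit. They expand the exponentials in Schur functions, extend the orthogonality of characters to truncations, and treat the measure with Jacobians on Stiefel manifolds and matrix delta functions.

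Here we prove their theorem without these tools. The argument turns on the integral
\begin{equation}\label{F}
F(A,B)=\int_{U(N)} e^{\tr(AU+U^*B)}\,d\mu_H(U),\qquad A,B\in\C^{N\times N}.
\end{equation}
It is known that $F$ depends only on the eigenvalues of $AB$. Schlittgen and Wettig \cite{SW} obtained this by evaluating $F$ with characters, it emerges from the Schur expansions in \cite{FK}, and a reduction of the same kind is used for a related integral in \cite[Appendix A]{KK}. Our point is that the transformation follows in one line from the relations $F(A,B)=F(I_N,AB)=F(I_N,BA)$, and that these can be proved without evaluating anything. They are obvious for unitary $A$, and Weyl's unitary trick \cite{Weyl} extends them to all $A$.

Section \ref{section2} states the results. Section \ref{section3} computes the distribution of the truncation, and Section \ref{section4} proves the transformation. The other topics of \cite{FK}, namely the Selberg-type integrals, the reproducing kernels and the variant of the bCFT over an unbounded domain, are separate matters and are not treated here.

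\section{Overview of the results}
\label{section2}

Let $1\le m\le N$ and split $U\in U(N)$ into blocks,
\begin{equation}\label{block}
U=\begin{pmatrix} Q & R\\ P & Z\end{pmatrix},
\end{equation}
with $Q$ of size $m\times m$. Denote by $\rho_{N,m}$ the distribution of $Q$ when $U$ is Haar distributed.

The theorem of \cite{FK} has two parts. The first is that, for all $m\le N$ and all $X,Y\in\C^{N\times m}$,
\begin{equation}\label{main}
\int_{U(N)} e^{\tr(Y^*UX+X^*U^*Y)}\,d\mu_H(U)
=\int e^{\tr(X^*XQ+Q^*Y^*Y)}\,d\rho_{N,m}(Q).
\end{equation}
The second is the explicit form of the right-hand side. For $m=N$ it is an integral over $U(N)$, since $\rho_{N,N}=\mu_H$. For $2m\le N$ one has
\begin{equation}\label{rho1}
\rho_{N,m}=\mu^B_{N,m},
\end{equation}
which gives (\ref{bcft}). For $N<2m<2N$, put
\[
Q_{VZW^*}=V\begin{pmatrix} Z&0\\0&I_{2m-N}\end{pmatrix}W^*,
\qquad V,W\in U(m),\quad Z\in\C^{(N-m)\times(N-m)}.
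\]
Then, for every continuous function $\varphi$ on $\C^{m\times m}$,
\begin{equation}\label{rho2}
\int\varphi(Q)\,d\rho_{N,m}(Q)
=\int_{U(m)}\int_{U(m)}\int \varphi(Q_{VZW^*})\,
d\mu^B_{N,N-m}(Z)\,d\mu_H(V)\,d\mu_H(W),
\end{equation}
where $d\mu^B_{N,N-m}(Z)=\const\det(I_{N-m}-Z^*Z)^{2m-N}(dZ)$ on $Z^*Z<I_{N-m}$. Taking for $\varphi$ the exponential on the right of (\ref{main}) gives the explicit bCFT of \cite{FK} in this range.

The same argument yields the more general forms recorded in \cite{FK}. If $A,B$ are $N\times N$ matrices and $C,D$ are $m\times m$ matrices such that $AB$ and $CD$ have the same non-zero eigenvalues, counted with algebraic multiplicity, then
\begin{equation}\label{eig}
\int_{U(N)} e^{\tr(AU+U^*B)}\,d\mu_H(U)=\int e^{\tr(CQ+Q^*D)}\,d\rho_{N,m}(Q).
\end{equation}
Next, let $g(M)$ be a polynomial in $\tr M,\tr M^2,\ldots$ (a Schur function, for example), or a series of such polynomials converging uniformly on the arguments occurring below. Then
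\begin{equation}\label{gen}
\int_{U(N)}|g(XY^*U)|^2\,d\mu_H(U)=\int g(X^*XQ)\,\overline{g(Y^*YQ)}\,d\rho_{N,m}(Q).
\end{equation}
Finally, for $m<N$ the group $U(N)$ in (\ref{main}) may be replaced by $SU(N)$, as found in \cite{WW}.

\section{Truncations of random unitary matrices}
\label{section3}

In this section we prove (\ref{rho1}) and (\ref{rho2}). The density (\ref{rho1}) is well known \cite{Ner,FS,For}. We derive it by the complex version of an argument that is classical in multivariate statistics, see \cite{Eaton}.

Suppose first that $2m\le N$, and put $k=N-m\ge m$. We need the Jacobian behind the complex Wishart distribution \cite{Goodman}: the image $\nu$ of the Lebesgue measure on $\C^{k\times m}$ under $K\mapsto S=K^*K$ is
\begin{equation}\label{wishart}
d\nu(S)=\const(\det S)^{k-m}\,(dS)\quad\hbox{on the cone of Hermitian matrices } S>0.
\end{equation}
Indeed, $\nu$ is finite on bounded sets, and it is carried by the cone because almost every $K$ has rank $m$. For invertible $T$, the map $S\mapsto T^*ST$ multiplies $\nu$ by $|\det T|^{2k}$, the Jacobian of $K\mapsto KT$. It multiplies $(dS)$ by $|\det T|^{2m}$, as one sees for unitary and for positive diagonal $T$, which generate $GL_m(\C)$. So $(\det S)^{-k}d\nu(S)$ and $(\det S)^{-m}(dS)$ are both invariant. The Cholesky factorization $S=T^*T$ turns them into right Haar measures on the group of upper triangular matrices with positive diagonal. Hence they are proportional, which is (\ref{wishart}).

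Now let $G$ be a random $N\times m$ matrix with density $\const e^{-\tr G^*G}$. Let $J$ consist of its first $m$ rows and $K$ of its last $k$ rows, and put
\[
S=K^*K,\qquad \Sigma=G^*G=J^*J+S.
\]
The matrix $G\Sigma^{-1/2}$ has orthonormal columns, and its distribution is invariant under left multiplication by $U(N)$. It is therefore distributed as the first $m$ columns of a Haar unitary matrix, and its top block $Q=J\Sigma^{-1/2}$ has distribution $\rho_{N,m}$.

By (\ref{wishart}), the pair $(J,S)$ has density $\const e^{-\tr\Sigma}(\det S)^{N-2m}$ on $S>0$. We change variables from $S$ to $\Sigma$ at fixed $J$, which is a translation, and then from $J$ to $Q$ at fixed $\Sigma$, for which $(dJ)=(\det\Sigma)^m(dQ)$. Since $S=\Sigma^{1/2}(I_m-Q^*Q)\Sigma^{1/2}$, the pair $(Q,\Sigma)$ has density
\[
\const\det(I_m-Q^*Q)^{N-2m}\times e^{-\tr\Sigma}(\det\Sigma)^{N-m}
\quad\hbox{on}\quad Q^*Q<I_m,\ \ \Sigma>0.
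\]
Integrating out $\Sigma$ gives (\ref{rho1}).

Suppose next that $N<2m<2N$. We pass to the opposite corner $Z$ in (\ref{block}), using a familiar fact about complementary blocks (see, e.g., \cite[Observation C.2]{BGKS}). Unitarity gives
\[
Q^*Q=I_m-P^*P,\qquad ZZ^*=I_{N-m}-PP^*.
\]
The eigenvalues of $P^*P$ are those of $PP^*$ together with $2m-N$ zeros. Thus $Q$ and $\diag(Z,I_{2m-N})$ have the same singular values. The average
\[
\varphi_0(Q)=\int_{U(m)}\int_{U(m)}\varphi(VQW^*)\,d\mu_H(V)\,d\mu_H(W)
\]
depends only on the singular values of $Q$, and $\rho_{N,m}$ is invariant under $Q\mapsto VQW^*$. Therefore
\[
\int\varphi\,d\rho_{N,m}=\int\varphi_0\,d\rho_{N,m}
=\int_{U(N)}\varphi_0\big(\diag(Z,I_{2m-N})\big)\,d\mu_H(U).
\]
Permuting the rows and columns of $U$ shows that $Z$ has distribution $\rho_{N,N-m}$. As $2(N-m)<N$, this equals $\mu^B_{N,N-m}$ by (\ref{rho1}), and (\ref{rho2}) follows.

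\section{bCFT from the unitary trick}
\label{section4}

In this section we prove (\ref{main}). Let $F$ be the integral (\ref{F}) and put $\Phi(M)=F(I_N,M)$. We claim that
\begin{equation}\label{key}
F(A,B)=\Phi(AB)=\Phi(BA)\qquad\hbox{for all } A,B\in\C^{N\times N}.
\end{equation}

Fix $B$. If $A$ is unitary, the substitutions $U\to A^{-1}U$ and $U\to UA^{-1}$ preserve the Haar measure. They turn the exponent in (\ref{F}) into $\tr(U+U^*AB)$ and $\tr(U+U^*BA)$, respectively. So (\ref{key}) holds for unitary $A$.

For general $A$, take a singular value decomposition $A=V\diag(a_1,\ldots,a_N)W^*$ and replace the $a_j$ by complex variables $z_j$. The three expressions in (\ref{key}) become entire functions of $z_1,\ldots,z_N$. They agree whenever all $|z_j|=1$, since the matrix is then unitary. Two entire functions of one variable that agree on the unit circle agree everywhere. Applying this to each $z_j$ in turn, and then setting $z_j=a_j$, proves (\ref{key}).

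Now append $N-m$ zero columns to $X$ and $Y$ to obtain square matrices $\hat X$ and $\hat Y$. By (\ref{key}),
\begin{equation}\label{line}
F(\hat X\hat Y^*,\hat Y\hat X^*)
=\Phi(\hat X\hat Y^*\hat Y\hat X^*)
=\Phi(\hat X^*\hat X\hat Y^*\hat Y)
=F(\hat X^*\hat X,\hat Y^*\hat Y).
\end{equation}
Since $\hat X\hat Y^*=XY^*$, the first expression is the left-hand side of (\ref{main}). Since $\hat X^*\hat X=\diag(X^*X,0)$ and $\hat Y^*\hat Y=\diag(Y^*Y,0)$, the exponent in the last expression is $\tr(X^*XQ+Q^*Y^*Y)$, with $Q$ the corner of $U$ in (\ref{block}). This is the right-hand side of (\ref{main}). Together with Section \ref{section3}, this completes the proof of the theorem.

\medskip

We close with three remarks, which give the supplementary statements of Section \ref{section2}.

First, (\ref{key}) shows that $\Phi(T^{-1}MT)=\Phi(M)$ for invertible $T$. Bring $M$ to upper triangular form, with its eigenvalues in any chosen order, conjugate by $T=\diag(\varepsilon,\varepsilon^2,\ldots,\varepsilon^N)$ and let $\varepsilon\to0$. The off-diagonal entries tend to zero, so by continuity $\Phi(M)$ depends only on the eigenvalues of $M$. Under the hypothesis of (\ref{eig}) we thus have
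\[
F(A,B)=\Phi(AB)=\Phi\big(\diag(CD,0)\big)=F\big(\diag(C,0),\diag(D,0)\big),
\]
which is (\ref{eig}).

Second, the proof of (\ref{key}) and (\ref{line}) applies unchanged to $\int f(AU)h(U^*B)\,d\mu_H(U)$ for any entire functions $f$ and $h$ invariant under conjugation. Let $g$ be a polynomial in the traces of powers, and take $f=g$ and $h(M)=\overline{g(M^*)}$. As $\tr(\diag(C,0)U)^j=\tr(CQ)^j$ for all $j\ge1$, equation (\ref{line}) becomes (\ref{gen}). Series are handled by taking the limit of their partial sums.

Third, if $m<N$, choose a unit vector $v$ with $v^*X=0$ and put $U'=U\big(I_N+(\overline{\det U}-1)vv^*\big)$. Then $U'\in SU(N)$ and $U'X=UX$. The map $U\mapsto U'$ commutes with left multiplication by $SU(N)$, so it sends the Haar measure of $U(N)$ to that of $SU(N)$. The integrand on the left of (\ref{main}) depends on $U$ only through $UX$, and so has the same average over both groups.

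\end{document}
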